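\documentclass[oneside,a4paper]{amsart}

\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage[british]{babel}
\usepackage{amsmath, amsthm, amssymb}
\usepackage{euscript}
\usepackage{tikz-cd}
\usepackage{hyperref}

\newcommand{\spaces}{\EuScript{S}}
\newcommand{\X}{\EuScript{X}}
\newcommand{\A}{\EuScript{A}}
\newcommand{\Bcat}{\EuScript{B}}
\newcommand{\C}{\EuScript{C}}
\newcommand{\I}{\EuScript{I}}
\newcommand{\Hcat}{\EuScript{H}}
\newcommand{\Pre}{\mathcal{P}}
\newcommand{\B}{\mathrm{B}}
\newcommand{\Aut}{\mathrm{Aut}}
\newcommand{\Fun}{\mathrm{Fun}}
\newcommand{\map}{\mathrm{map}}
\newcommand{\pt}{\mathrm{pt}}
\newcommand{\sh}{\mathrm{sh}}
\newcommand{\supp}{\mathrm{supp}}
\newcommand{\Gl}{\mathrm{Gl}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}

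\theoremstyle{definition}
\newtheorem{defin}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{rem}[theorem]{Remark}
\newtheorem{warning}[theorem]{Warning}
\newtheorem{notation}[theorem]{Notation}
\newtheorem{observation}[theorem]{Observation}
\newtheorem{construction}[theorem]{Construction}

\calclayout

\begin{document}

\title{Moduli of $\infty$-topoi with prescribed homotopy categories}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that an $\infty$-topos is not determined by its homotopy category. In fact, there are arbitrarily large families of pairwise inequivalent presheaf $\infty$-topoi whose homotopy $k$-categories are equivalent for every $k$. The construction hides a family of acyclic spaces in the weight of a homotopy colimit, in such a way that any object large enough to detect the family also destroys it.
\end{abstract}

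\maketitle

\tableofcontents

\section{Introduction}

This paper is about a realization problem in which the datum to be realized is a homotopy category.

Blanc, Dwyer and Goerss described the moduli of spaces with given homotopy groups \cite{bdg}. Pstr\k{a}gowski showed that their theory is governed by the passage from presheaves on an $\infty$-category to presheaves on its homotopy category \cite{pst17}. Behind this lies a more basic question: how much of a homotopy theory is lost on passing to its homotopy category? In the stable case, much is known. Spectra are determined by their triangulated homotopy category \cite{schwede}, while obstruction theory of the above kind produces inequivalent stable $\infty$-categories with the same homotopy category \cite{pst21, pp}.

We address the uniqueness question for diagrams and sheaves of spaces; that is, for $\infty$-topoi. Here there is a good reason to expect uniqueness. By descent, a family of objects parametrized by a space $K$ is the same as a single morphism into the constant object $K$. Thus, the homotopy category of an $\infty$-topos already classifies all homotopy coherent group actions. We show that uniqueness nevertheless fails, and that it still fails if one knows the homotopy $k$-category for every $k$.

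\subsection{Main results}

We write $h_{k}\X$ for the homotopy $k$-category of an $\infty$-category $\X$. It is obtained by replacing the mapping spaces by their $(k-1)$-truncations, so that $h_{1}\X$ is the usual homotopy category.

\begin{defin}
A \emph{realization} of a $(k,1)$-category $\Hcat$ is an $\infty$-topos $\X$ such that $h_{k}\X \simeq \Hcat$. We write $\mathcal{M}(\Hcat)$ for the $\infty$-groupoid of realizations and their equivalences.
\end{defin}

Our main result says that $\mathcal{M}(\Hcat)$ can have arbitrarily many components, and that no finite amount of coherence is enough to tell them apart.

\begin{theorem}[\S\ref{sub:examples}]
\label{thm:phantom}
For every cardinal $\lambda$, there is a family of $\lambda$ pairwise inequivalent presheaf $\infty$-topoi $\X_{i}$ such that
\[
h_{k}\X_{i} \simeq h_{k}\X_{j}
\]
for all $i, j$ and all $k \geq 1$. The equivalences of ordinary homotopy categories can be chosen to preserve homotopy pullback and homotopy pushout squares.
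\end{theorem}

If $k$ is fixed, one can take the indexing $\infty$-categories to be truncated and to have finitely many objects.

\begin{theorem}[\S\ref{sub:examples}]
\label{thm:finite}
For every $k \geq 1$, there are $(k+2,1)$-categories $\I$ and $\I'$, each with $3^{k+3}$ objects, such that
\[
h_{k}\Pre(\I) \simeq h_{k}\Pre(\I') \qquad \text{and} \qquad h_{k+2}\Pre(\I) \not\simeq h_{k+2}\Pre(\I').
\]
\end{theorem}

We also obtain self-equivalences of homotopy categories of $\infty$-topoi which do not lift; see Corollary \ref{cor:auto}. All of this follows from one construction, which turns a homotopy classification problem into a classification problem for $\infty$-topoi.

\begin{theorem}[\ref{lem:graphs}, \ref{thm:same}, \ref{thm:different}]
\label{thm:general}
Let $K$ be a connected space and let $T$ be an acyclic space which is not contractible. There is a graph $\Gamma$ whose poset of cliques has the homotopy type of $K$, and for each map $\kappa \colon K \to \B\Aut(T)$ there is a presheaf $\infty$-topos $\X_{\kappa}$, such that
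\begin{enumerate}
\item $\X_{\kappa} \simeq \X_{\kappa'}$ if and only if $\kappa' \simeq \kappa \circ \alpha$ for an automorphism $\alpha$ of $\Gamma$,
\item if $\kappa$ and $\kappa'$ become homotopic as maps into $\tau_{\leq k+1}\B\Aut(T)$, then $h_{k}\X_{\kappa} \simeq h_{k}\X_{\kappa'}$.
\end{enumerate}
\end{theorem}

The restriction to acyclic $T$ costs little, as every $2$-connected space is the $2$-connected cover of such a $\B\Aut(T)$; see Proposition \ref{prop:aut}. Thus, if $B$ is any $(k+1)$-connected space, then all maps $K \to B$ give realizations of one and the same $(k,1)$-category. These realizations remember the maps, up to the symmetries of $\Gamma$ and $T$.

\begin{warning}
These results are lower bounds on $\mathcal{M}(\Hcat)$, and we do not compute the whole moduli space. The examples are built for the purpose. In particular, we make no claim about the homotopy category of spaces itself.
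\end{warning}

\subsection{Overview of the approach}

Let $Q$ be a poset. A functor $W \colon Q \to \spaces$, which we think of as a weight, determines a colimit-preserving functor
\[
F = W \otimes - \colon \Pre(Q) \to \spaces.
\]
Gluing $\Pre(Q)$ to $\spaces$ along $F$ gives a presheaf $\infty$-topos. This $\infty$-topos remembers $W$, but its homotopy $k$-category depends only on the effect of $F$ on homotopy $(k+1)$-categories. Thus, we have to find inequivalent weights whose colimit functors agree on homotopy categories.

If $|Q| \simeq K$, then a map $\kappa \colon K \to \B\Aut(T)$ is itself a weight, but it is not a suitable one. Its value on the terminal presheaf is the total space of the fibration classified by $\kappa$. This is the basic difficulty: a single presheaf can encode a coherent diagram of any dimension, and its weighted colimit then displays the coherence we want to hide.

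Our remedy is to enlarge the weight by auxiliary copies of $T$, each of which is identified with the original one over one part of $Q$ and is crushed to a point over another. A connected presheaf then either lies over a single clique, where $\kappa$ is trivial, or it links the original copy of $T$ to a crushed one. In the second case the original copy disappears from the colimit. Because $T$ is acyclic, the map $T \to \pt$ is an epimorphism, and so it disappears without leaving a trace of $\kappa$.

The outcome is a product formula for $F$, Theorem \ref{thm:product}, in which $\kappa$ enters only through a functor defined on a poset of supports. After passing to homotopy $j$-categories, this functor sees only the $j$-truncation of $\kappa$. Taking $\kappa$ to be a phantom map gives Theorem \ref{thm:phantom}.

\subsection{Related work}

Inequivalent stable homotopy theories with equivalent triangulated homotopy categories were found by Franke \cite{franke}, Schlichting \cite{schlichting} and Dugger--Shipley \cite{ds}. Equivalences of homotopy $k$-categories, for $k$ below a bound which depends on the example, appear in \cite{pst21, pp}. The last two rest on sparseness of homotopy groups, which plays no role here. We are not aware of an earlier example among $\infty$-topoi. For recent extensions of \cite{pst17} to unstable algebraic theories, see \cite{bp1, bp2}.

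In \emph{Pursuing Stacks}, Grothendieck proposed that the homotopy category of spaces has no non-trivial self-equivalences \cite{grothendieck}. Versions for derivators and for Segal categories were proven by Cisinski \cite{cisinski} and To\"{e}n--Vezzosi \cite{tv}. Corollary \ref{cor:auto} shows that for a general $\infty$-topos, the homotopy category can have symmetries which the $\infty$-topos does not. By work of Renaudin, a combinatorial model category is determined by its full derivator \cite{renaudin}.

Several of our ingredients are classical. The non-uniqueness of rectifications of homotopy commutative diagrams is the subject of \cite{dks}. The description of acyclic maps as epimorphisms can be found in \cite{hh, raptis}. Our acyclic spaces come from the theorem of Kan and Thurston \cite{kt}. The use of phantom maps to produce objects which agree in every finite range is due to Gray \cite{gray}.

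\subsection{Notation and terminology}

We follow \cite{htt}. We write $\spaces$ for the $\infty$-category of spaces, $\Pre(\I) = \Fun(\I^{op}, \spaces)$ for presheaves, $y$ for the Yoneda embedding and $|\I|$ for the classifying space. Equivalences of $\infty$-topoi are equivalences of $\infty$-categories.

A space is \emph{$n$-connected} if its $n$-truncation is contractible. A map of spaces is a \emph{monomorphism} if it is an equivalence onto a union of path components. We identify $\B\Aut(T)$ with the component of $T$ in the maximal subgroupoid of $\spaces$.

A \emph{$(k,1)$-category} is an $\infty$-category with $(k-1)$-truncated mapping spaces. The canonical functor $\C \to h_{k}\C$ preserves all small products and coproducts which exist in $\C$, because truncation of spaces commutes with products.

\section{Families of acyclic spaces}

This preparatory section contains the two facts about acyclic spaces that we need. A diagram of acyclic spaces which collapses somewhere collapses everywhere, and acyclic spaces can have essentially arbitrary higher automorphisms.

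\subsection{Collapsing}

Recall that a space is \emph{acyclic} if it has the integral homology of a point. The following is well known \cite{hh, raptis}.

\begin{lemma}
\label{lem:epi}
Let $Z$ be a space.
\begin{enumerate}
\item If $T$ is acyclic, then the inclusion of constant maps $Z \to \map(T, Z)$ is a monomorphism.
\item If $X \to Y$ has acyclic fibres, then $\map(Y, Z) \to \map(X, Z)$ is a monomorphism.
\end{enumerate}
\end{lemma}

\begin{proof}
The unreduced suspension $\Sigma T$ is simply connected and acyclic, and hence contractible. Thus, the diagonal
\[
Z \to Z \times_{\map(T,Z)} Z \simeq \map(\Sigma T, Z)
\]
is an equivalence, which is (1). The map in (2) is a limit, indexed by $Y$, of maps as in (1).
\end{proof}

\begin{lemma}
\label{lem:collapse}
Let $\C$ be a small $\infty$-category with $|\C|$ connected, and let $t \colon \C \to \spaces$ be a diagram of acyclic spaces. Suppose that
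\begin{enumerate}
\item for each morphism $c \to c'$, either $t(c) \to t(c')$ is an equivalence or $t(c')$ is contractible,
\item at least one of the spaces $t(c)$ is contractible.
\end{enumerate}
Then the canonical map $\varinjlim t \to |\C|$ is an equivalence.
\end{lemma}

\begin{proof}
Let $Z$ be a space. By Lemma \ref{lem:epi}, the map
\[
\map(|\C|, Z) \simeq \varprojlim_{c \in \C^{op}} Z \longrightarrow \varprojlim_{c \in \C^{op}} \map(t(c), Z) \simeq \map(\varinjlim t, Z)
\]
is a limit of monomorphisms. It is therefore a monomorphism, and its image consists of the compatible families $(f_{c} \colon t(c) \to Z)$ in which every $f_{c}$ is null-homotopic.

Let $(f_{c})$ be any compatible family. For a morphism $c \to c'$, the map $f_{c}$ is homotopic to the composite of $t(c) \to t(c')$ and $f_{c'}$. By (1), either both of $f_{c}$ and $f_{c'}$ are null-homotopic or neither is. By (2), at least one member of the family is null-homotopic. As $|\C|$ is connected, they all are. Thus, the displayed map is an equivalence for every $Z$.
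\end{proof}

\subsection{Automorphisms of acyclic spaces}

We use the following theorem.

\begin{theorem}[Kan--Thurston \cite{kt}]
\label{thm:kt}
For every connected space $B$, there is a discrete group $\pi$ and a map $\B\pi \to B$ whose fibre is acyclic.
\end{theorem}

\begin{prop}
\label{prop:aut}
Let $B$ be a $2$-connected space, and let $T$ be the fibre of a map $\B\pi \to B$ as in Theorem \ref{thm:kt}. Then the classifying map $B \to \B\Aut(T)$ is a $2$-connected cover. If $B$ is not contractible, neither is $T$.
\end{prop}

\begin{proof}
Since $B$ is $2$-connected, $T \to \B\pi$ is an isomorphism on fundamental groups, and so it is the $1$-truncation of $T$. By functoriality of truncation, we have a fibre sequence
\[
\Aut_{/\B\pi}(T) \to \Aut(T) \to \Aut(\B\pi).
\]
The base is $1$-truncated, so the first map is an isomorphism on $\pi_{i}$ for $i \geq 2$.

We have $T \simeq \B\pi \times_{B} \pt$, so base change gives a map
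\begin{equation}
\label{eq:basechange}
\Omega B \simeq \Aut_{/B}(\pt) \to \Aut_{/\B\pi}(T).
\end{equation}
Under the Grothendieck construction, (\ref{eq:basechange}) is obtained from the restriction
\[
\map(B, \B\Aut(\Omega B)) \to \map(\B\pi, \B\Aut(\Omega B))
\]
by taking loops at the point which classifies $\pt \to B$. Here $\Omega B$ is regarded merely as a space. The restriction is a monomorphism by Lemma \ref{lem:epi}, so (\ref{eq:basechange}) is an equivalence.

The composite $\Omega B \to \Aut(T)$ is the monodromy of $\B\pi \to B$. We deduce that $B \to \B\Aut(T)$ is an isomorphism on $\pi_{i}$ for $i \geq 3$, which is the first claim. If $T$ is contractible, then $B \simeq \B\pi$ is both aspherical and simply connected, which gives the second.
\end{proof}

\begin{cor}
\label{cor:essential}
In the situation of Proposition \ref{prop:aut}, let $K$ be simply connected. If a map $K \to B$ is not null-homotopic, then neither is the composite $K \to \B\Aut(T)$.
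\end{cor}

\begin{proof}
A null-homotopy of the composite lifts $K \to B$ to the fibre of $B \to \B\Aut(T)$. This fibre is $1$-truncated, so any map from $K$ into it is null-homotopic.
\end{proof}

\section{Weighted colimits which forget a family}

This section contains the main construction. To a family of acyclic spaces we associate a weight which contains it, and we show that the corresponding weighted colimit functor depends on the family very weakly.

\subsection{Cliques and sheets}

Our graphs have no loops or multiple edges, and they may be infinite.

\begin{defin}
A \emph{clique} in a graph $\Gamma$ is a non-empty, possibly infinite, set of pairwise adjacent vertices. We write $Q(\Gamma)$ for the poset of cliques, ordered by inclusion. We say that $\Gamma$ is \emph{admissible} if it is connected and remains connected after the removal of any one vertex.
\end{defin}

\begin{lemma}
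\label{lem:graphs}
Every connected space is equivalent to $|Q(\Gamma)|$ for an admissible graph $\Gamma$.
\end{lemma}

\begin{proof}
Choose a simplicial complex of the given homotopy type, and let $\Gamma_{0}$ be the $1$-skeleton of its barycentric subdivision. The finite cliques of $\Gamma_{0}$ are the simplices of the subdivision, so their poset has the required homotopy type. The non-empty finite subsets of any clique form a directed poset. By Quillen's Theorem A \cite{quillen}, including the infinite cliques does not change the homotopy type.

Let $\Gamma$ be obtained from $\Gamma_{0}$ by replacing each vertex by two adjacent vertices, each joined to both copies of each of its neighbours. This graph is admissible. The projection $Q(\Gamma) \to Q(\Gamma_{0})$ has a right adjoint, given by taking preimages, and so it induces an equivalence of classifying spaces.
\end{proof}

\begin{example}
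\label{ex:cross}
Let $n \geq 1$ and let $\Gamma$ have vertices $\pm e_{0}, \ldots, \pm e_{n}$, with all pairs adjacent except the antipodal ones. Then $\Gamma$ is admissible and $Q(\Gamma)$ is the poset of proper faces of the cross-polytope. It has $3^{n+1}-1$ elements, and $|Q(\Gamma)| \simeq S^{n}$.
\end{example}

\begin{notation}
\label{not:fixed}
From now on, we fix an admissible graph $\Gamma$ with vertex set $V$, and an acyclic space $T$ which is not contractible. We write $Q := Q(\Gamma)$ and $K := |Q|$. We let $\widehat{Q} \supseteq Q$ be the poset of all non-empty subsets of $V$, and $N$ be the set of ordered pairs $(v,w)$ of distinct, non-adjacent vertices.
\end{notation}

\begin{defin}
\label{def:sheets}
For $S \subseteq V$, let $\sh(S)$ be the quotient of $\{0\} \sqcup N \sqcup \{\infty\}$ by the equivalence relation generated by
\[
(v,w) \sim 0 \ \text{ if } v \in S, \qquad\qquad (v,w) \sim \infty \ \text{ if } w \in S.
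\]
We call the equivalence classes the \emph{sheets} over $S$. The class of $\infty$ is the \emph{dead} sheet, and all the others are \emph{live}.
\end{defin}

An inclusion $S \subseteq S'$ induces a surjection $\sh(S) \to \sh(S')$ which preserves the dead sheet. We thus have a set-valued functor $\sh$ on $\widehat{Q}$.

\begin{observation}
\label{obs:live}
For $S \in \widehat{Q}$, we have $0 \sim \infty$ if and only if $S$ contains two distinct, non-adjacent vertices. It follows that the live sheets over $S$ are of two kinds:
\begin{enumerate}
\item the \emph{main sheet} $[0] = \{0\} \cup \{ (v,w) \in N : v \in S \}$, which is live exactly when $S$ is a clique,
\item the singletons $\{(v,w)\}$ with $v, w \notin S$.
\end{enumerate}
\end{observation}

\begin{construction}
\label{con:rho}
Let $p \colon E \to \widehat{Q}$ be the category of elements of $\sh$. Explicitly, $E$ is the poset of pairs $(S,c)$ with $c \in \sh(S)$, where $(S,c) \leq (S',c')$ if $S \subseteq S'$ and $c \subseteq c'$. Let $Q^{\triangleright}$ be $Q$ with a new largest element $\top$. We define $\rho \colon E \to Q^{\triangleright}$ by
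\[
\rho(S,c) :=
\begin{cases}
S & \text{if $c$ is the main sheet and is live,} \\
\{v\} & \text{if $c = \{(v,w)\}$,} \\
\top & \text{if $c$ is dead.}
\end{cases}
\]
This preserves the order. The only case to check is that of $\{(v,w)\}$ mapping to a live main sheet over $S'$, and then $v \in S'$ by Observation \ref{obs:live}.
\end{construction}

\begin{construction}
\label{con:weight}
A map $\kappa \colon K \to \B\Aut(T)$ determines a functor $Q \to \spaces$ which inverts all morphisms and whose values are equivalent to $T$. It has an essentially unique extension $\kappa^{\triangleright} \colon Q^{\triangleright} \to \spaces$ with $\kappa^{\triangleright}(\top) = \pt$. We put
\[
t_{\kappa} := \kappa^{\triangleright} \circ \rho \colon E \to \spaces,
\]
and we let $W_{\kappa} \colon \widehat{Q} \to \spaces$ be the left Kan extension of $t_{\kappa}$ along $p$. Since $p$ is a left fibration with discrete fibres, we have
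\[
W_{\kappa}(S) \simeq \coprod_{c \in \sh(S)} t_{\kappa}(S,c).
\]
\end{construction}

Thus, $W_{\kappa}(S)$ has a copy of $T$ for each live sheet and a point for the dead one, and $\pi_{0}W_{\kappa} \simeq \sh$. Over $Q$, the components which belong to the main sheet form a subfunctor equivalent to $\kappa$.

\subsection{The product formula}

For $g \in \Pre(Q)$, we write $Q_{/g} \to Q$ for the corresponding right fibration. Its objects are pairs $(\sigma, x)$ with $x \in g(\sigma)$.

\begin{defin}
We let $F_{\kappa}, Z \colon \Pre(Q) \to \spaces$ be the colimit-preserving extensions of the restrictions of $W_{\kappa}$ and $\sh$ to $Q$. Thus,
\[
F_{\kappa}(g) \simeq \varinjlim_{(\sigma,x) \in Q_{/g}} W_{\kappa}(\sigma), \qquad\qquad Z(g) \simeq \varinjlim_{(\sigma,x) \in Q_{/g}} \sh(\sigma),
\]
where both colimits are formed in spaces. Note that $Z$ does not depend on $\kappa$.
\end{defin}

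\begin{defin}
A presheaf $g$ is \emph{connected} if $|Q_{/g}|$ is connected. We write $\Pre(Q)^{cn}$ for the full subcategory of connected presheaves. The \emph{support} of $g$ is the set
\[
\supp(g) := \bigcup_{g(\sigma) \neq \emptyset} \sigma \ \subseteq V.
\]
\end{defin}

Support is a functor $\Pre(Q)^{cn} \to \widehat{Q}$, and $\supp(y(\sigma)) = \sigma$. The restrictions of $F_{\kappa}$ and $Z$ to $\Pre(Q)^{cn}$ are left Kan extended from the representables. By the universal property of the left Kan extension, the map $W_{\kappa} \to \sh$ gives a commutative square
\begin{equation}
\label{eq:square}
\begin{tikzcd}
F_{\kappa}(g) \arrow[r] \arrow[d] & W_{\kappa}(\supp(g)) \arrow[d] \\
Z(g) \arrow[r] & \sh(\supp(g))
\end{tikzcd}
\end{equation}
of functors of $g \in \Pre(Q)^{cn}$.

\begin{lemma}
\label{lem:components}
If $g$ is connected, then $\pi_{0}Z(g) \to \sh(\supp(g))$ is a bijection.
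\end{lemma}

\begin{proof}
The set $\pi_{0}Z(g)$ is the colimit in sets of the $\sh(\sigma)$ over $Q_{/g}$. This is a connected diagram of quotients of the fixed set $\{0\} \sqcup N \sqcup \{\infty\}$. Its colimit is therefore the quotient by all the relations which hold in at least one $\sh(\sigma)$ with $g(\sigma) \neq \emptyset$. Each generating relation in Definition \ref{def:sheets} depends on a single vertex, so this quotient is $\sh(\supp(g))$.
\end{proof}

\begin{theorem}
\label{thm:product}
For every connected presheaf $g$, the square (\ref{eq:square}) is cartesian.
\end{theorem}

\begin{proof}
Write $S = \supp(g)$ and $E_{g} := Q_{/g} \times_{\widehat{Q}} E$. The objects of $E_{g}$ are triples $(\sigma, x, d)$ with $x \in g(\sigma)$ and $d \in \sh(\sigma)$. We have
\[
F_{\kappa}(g) \simeq \varinjlim_{E_{g}} t_{\kappa}, \qquad\qquad Z(g) \simeq |E_{g}|.
\]
For $c \in \sh(S)$, let $E_{g,c} \subseteq E_{g}$ be spanned by the triples with $d \subseteq c$. By Lemma \ref{lem:components}, these are the connected components of $E_{g}$.

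On $E_{g,c}$, the inequalities $(\sigma,d) \leq (S,c)$ give a natural transformation from $t_{\kappa}$ to the constant functor with value $t_{\kappa}(S,c)$. The comparison map into the pullback is the coproduct over all $c$ of the induced maps
\begin{equation}
\label{eq:comparison}
\varinjlim_{E_{g,c}} t_{\kappa} \longrightarrow |E_{g,c}| \times t_{\kappa}(S,c).
\end{equation}
We show that each of these is an equivalence.

Suppose that $c$ is live. Then each $d$ which occurs in $E_{g,c}$ is live as well. The map $t_{\kappa}(\sigma,d) \to t_{\kappa}(S,c)$ is the value of $\kappa$ on a morphism of $Q$, and so it is an equivalence. Hence (\ref{eq:comparison}) is a colimit of equivalences.

Suppose that $c$ is dead, so that $t_{\kappa}(S,c) = \pt$. We apply Lemma \ref{lem:collapse} to the connected $\infty$-category $E_{g,c}$. All values of $t_{\kappa}$ are acyclic. A morphism whose target is live is sent to an equivalence, and a dead target is sent to a point. Finally, $E_{g,c}$ contains the object $(\sigma, x, [\infty])$ for any $(\sigma, x) \in Q_{/g}$, and the value there is a point. Thus, (\ref{eq:comparison}) is an equivalence in this case too.
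\end{proof}

\begin{example}
In the situation of Example \ref{ex:cross}, the terminal presheaf has support $V$, over which there is only the dead sheet. Thus, $F_{\kappa}(\pt) \simeq Z(\pt)$ is independent of $\kappa$.
\end{example}

\subsection{Passing to homotopy categories}

\begin{theorem}
\label{thm:functors}
Let $j \geq 1$ and let $\gamma \colon \spaces \to h_{j}\spaces$ be the canonical functor. Suppose that $\kappa, \kappa' \colon K \to \B\Aut(T)$ become homotopic as maps into $\tau_{\leq j}\B\Aut(T)$. Then there is an equivalence
\[
\gamma \circ F_{\kappa} \simeq \gamma \circ F_{\kappa'}
\]
of functors $\Pre(Q) \to h_{j}\spaces$.
\end{theorem}

\begin{proof}
Every presheaf $g$ is a coproduct of connected ones $g_{a}$, and a map from a connected presheaf to $g$ factors through a unique summand. Thus, $\Pre(Q)^{cn}_{/g}$ is the disjoint union of the $\Pre(Q)^{cn}_{/g_{a}}$, each of which has a terminal object. It follows that a functor on $\Pre(Q)$ which preserves coproducts is left Kan extended from $\Pre(Q)^{cn}$. Both of our functors preserve coproducts, so it suffices to compare them on connected presheaves.

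Consider $\C := \Pre(Q)^{cn} \times_{\widehat{Q}} E$ with its two projections
\[
q \colon \C \to \Pre(Q)^{cn}, \qquad\qquad e \colon \C \to E.
\]
The functor $q$ is the left fibration classified by the set-valued functor $\sh \circ \supp$. Left Kan extension along $q$ is therefore computed by coproducts over the fibres, and it gives an equivalence
\[
q_{!} \colon \Fun(\C, \spaces) \simeq \Fun(\Pre(Q)^{cn}, \spaces)_{/\sh \circ \supp}.
\]
Under this equivalence, $W_{\kappa} \circ \supp$ corresponds to $t_{\kappa} \circ e$, and $Z$ corresponds to a functor $z$ which does not depend on $\kappa$. Products on the left correspond to fibre products on the right. Hence Theorem \ref{thm:product} says that on connected presheaves,
\[
F_{\kappa} \simeq q_{!}\big(z \times (t_{\kappa} \circ e)\big).
\]
Since $\gamma$ preserves products and coproducts, we obtain
\[
\gamma \circ F_{\kappa} \simeq q_{!}\big((\gamma \circ z) \times (\gamma \circ t_{\kappa} \circ e)\big),
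\]
and similarly for $\kappa'$. It remains to show that $\gamma \circ t_{\kappa} \simeq \gamma \circ t_{\kappa'}$.

The maximal subgroupoid of $h_{j}\spaces$ is $j$-truncated, so $\B\Aut(T) \to h_{j}\spaces$ factors through $\tau_{\leq j}\B\Aut(T)$. By assumption, it follows that $\gamma \circ \kappa \simeq \gamma \circ \kappa'$ as functors on $Q$. This equivalence extends to $Q^{\triangleright}$, as $\top$ is sent to a terminal object on both sides. Precomposing with $\rho$ finishes the proof.
\end{proof}

\section{$\infty$-topoi with prescribed homotopy categories}

We now turn the functors $F_{\kappa}$ into $\infty$-topoi and prove the results stated in the introduction. We keep Notation \ref{not:fixed}.

\subsection{Gluing}

\begin{defin}
The \emph{gluing} of a functor $F \colon \A \to \Bcat$ is the $\infty$-category
\[
\Gl(F) := \A \times_{\Bcat} \Fun(\Delta^{1}, \Bcat)
\]
of triples $(a, b, u \colon F(a) \to b)$. We write $\X_{\kappa} := \Gl(F_{\kappa})$.
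\end{defin}

The mapping spaces in a gluing are given by
\begin{equation}
\label{eq:maps}
\map((a,b,u),(a',b',u')) \simeq \map(a,a') \times_{\map(F(a),b')} \map(b,b').
\end{equation}

\begin{defin}
We let $\I_{\kappa} \subseteq \X_{\kappa}$ be the full subcategory spanned by the objects
\[
\widehat{\sigma} := (y(\sigma), W_{\kappa}(\sigma), \mathrm{id}) \ \text{ for } \sigma \in Q, \qquad\qquad o := (\emptyset, \pt, \emptyset \to \pt).
\]
\end{defin}

\begin{observation}
\label{obs:I}
By (\ref{eq:maps}), the object $\widehat{\sigma}$ corepresents $(g,b,u) \mapsto g(\sigma)$, and $o$ corepresents $(g,b,u) \mapsto b$. Thus, the objects $\widehat{\sigma}$ span a copy of $Q$, and
\[
\map(o, \widehat{\sigma}) \simeq W_{\kappa}(\sigma), \qquad \map(\widehat{\sigma}, o) = \emptyset, \qquad \map(o,o) \simeq \pt,
\]
where the first equivalence is natural in $\sigma$.
\end{observation}

\begin{prop}
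\label{prop:presheaf}
The projection $U \colon \X_{\kappa} \to \Pre(Q) \times \spaces$ is conservative and preserves limits and colimits. There is an equivalence $\Pre(\I_{\kappa}) \simeq \X_{\kappa}$. In particular, $\X_{\kappa}$ is an $\infty$-topos.
\end{prop}

\begin{proof}
It is clear that $U$ is conservative. Colimits exist in $\X_{\kappa}$ and are computed componentwise, since $F_{\kappa}$ preserves them. By (\ref{eq:maps}), so are limits: the limit of $(g_{a}, b_{a}, u_{a})$ has the structure map
\[
F_{\kappa}(\varprojlim g_{a}) \to \varprojlim F_{\kappa}(g_{a}) \to \varprojlim b_{a}.
\]

By Observation \ref{obs:I}, the functors corepresented by the objects of $\I_{\kappa}$ preserve colimits and are jointly conservative. The first property implies that the induced left adjoint $\Pre(\I_{\kappa}) \to \X_{\kappa}$ is fully faithful \cite[5.1.6.10]{htt}. The second says that its right adjoint is conservative. Hence it is an equivalence.
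\end{proof}

\begin{lemma}
\label{lem:gluing}
Let $F \colon \A \to \Bcat$ be a functor, let $k \geq 1$ and let $\gamma \colon \Bcat \to h_{k+1}\Bcat$ be the canonical functor. Then $\Gl(F) \to \Gl(\gamma \circ F)$ induces an equivalence of homotopy $k$-categories.
\end{lemma}

\begin{proof}
The functor is essentially surjective, because every morphism of $h_{k+1}\Bcat$ lifts to $\Bcat$. Write the right-hand side of (\ref{eq:maps}) as $L \times_{M} R$. The induced map on mapping spaces is the composite
\[
L \times_{M} R \to L \times_{\tau_{\leq k}M} R \to L \times_{\tau_{\leq k}M} \tau_{\leq k}R.
\]
The second arrow is a base change of $R \to \tau_{\leq k}R$, so its fibres are $k$-connected. The first is a base change of the diagonal $M \to M \times_{\tau_{\leq k}M} M$. Its fibres are path spaces in $k$-connected spaces, and so they are $(k-1)$-connected. Thus, the composite is an equivalence after $(k-1)$-truncation.
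\end{proof}

\begin{theorem}
\label{thm:same}
Let $k \geq 1$, and suppose that $\kappa$ and $\kappa'$ become homotopic as maps into $\tau_{\leq k+1}\B\Aut(T)$. Then there is an equivalence
\[
h_{k}\X_{\kappa} \simeq h_{k}\X_{\kappa'}
\]
compatible with the projections to $h_{k}(\Pre(Q) \times \spaces)$.
\end{theorem}

\begin{proof}
By Lemma \ref{lem:gluing} and by Theorem \ref{thm:functors} with $j = k+1$, we have
\[
h_{k}\Gl(F_{\kappa}) \simeq h_{k}\Gl(\gamma \circ F_{\kappa}) \simeq h_{k}\Gl(\gamma \circ F_{\kappa'}) \simeq h_{k}\Gl(F_{\kappa'}).
\]
Each of the three equivalences is compatible with the projections.
\end{proof}

We say that a commutative square in $h_{1}\X$ is a \emph{homotopy pullback} if it is isomorphic to the image of a cartesian square in $\X$. Homotopy pushouts are defined dually.

\begin{cor}
\label{cor:squares}
If $k \geq 2$ in Theorem \ref{thm:same}, then the induced equivalence $h_{1}\X_{\kappa} \simeq h_{1}\X_{\kappa'}$ and its inverse preserve homotopy pullbacks and homotopy pushouts.
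\end{cor}

\begin{proof}
A square in an $\infty$-category $\C$ is given by four morphisms and a path between the two composites. Its image in $h_{2}\C$ retains the homotopy class of this path. Hence every square in $h_{2}\C$ lifts to $\C$. If $\C$ has pullbacks, then the image of a square in $h_{2}\C$ determines the homotopy class of the comparison map into the pullback, and so it determines whether the square is cartesian.

Given a cartesian square in $\X_{\kappa}$, carry its image in $h_{2}\X_{\kappa}$ across the equivalence and lift the result to a square in $\X_{\kappa'}$. After applying $U$, the two squares have equivalent images in $h_{2}(\Pre(Q) \times \spaces)$. By Proposition \ref{prop:presheaf}, $U$ preserves and reflects cartesian squares, so the new square is cartesian. The same argument applies to the inverse and to pushouts.
\end{proof}

\subsection{Recovering the family}

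We next show that $\X_{\kappa}$ itself remembers $\kappa$. We first recognize the representable presheaves.

\begin{prop}
\label{prop:representables}
Let $\I$ and $\I'$ be small $\infty$-categories and let $n \geq 2$. Any equivalence $h_{n}\Pre(\I) \simeq h_{n}\Pre(\I')$ restricts to an equivalence between the full subcategories of retracts of representables.
\end{prop}

\begin{proof}
We characterize these objects in terms of $h_{2}\Pre(\I)$, in three steps.

First, a presheaf $w$ is discrete if and only if all fundamental groups of all the spaces $\map(x,w)$ vanish. For the non-trivial direction, take $x = y(i)$ and $x = S^{m} \times y(i)$. The fundamental group of $\map(S^{m}, w(i))$ at a constant map contains $\pi_{m+1}w(i)$.

Second, call a map $x \to x'$ a cover if it is levelwise surjective on $\pi_{0}$. This is the same as asking for $\pi_{0}x \to \pi_{0}x'$ to be an epimorphism of presheaves of sets. Thus, it holds if and only if $\pi_{0}\map(x',w) \to \pi_{0}\map(x,w)$ is injective for all discrete $w$.

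Third, call $x$ connected if it is not initial and is not a coproduct of two non-initial objects. We claim that $x$ is a retract of a representable if and only if it is connected and every cover of $x$ has a section up to homotopy. Representables have these two properties, and both pass to retracts. Conversely, cover $x$ by a coproduct of representables and choose a section. Since $x$ is connected, the section factors through one summand.
\end{proof}

\begin{observation}
\label{obs:retracts}
If $\map(i,i)$ is contractible and $x$ is a retract of $y(i)$, then the composite $y(i) \to x \to y(i)$ is homotopic to the identity, so that $x \simeq y(i)$. By Observation \ref{obs:I}, this applies to every object of $\I_{\kappa}$, and to every object of a disjoint union of such $\infty$-categories.
\end{observation}

\begin{lemma}
\label{lem:main}
The main sheet is the only natural family $(s(\sigma) \in \sh(\sigma))_{\sigma \in Q}$ which consists of live sheets.
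\end{lemma}

\begin{proof}
Suppose that $s(\sigma) = \{(v,w)\}$ for some $\sigma$, so that $v, w \notin \sigma$. Let $Q_{v} \subseteq Q$ be the poset of cliques which do not contain $v$. It is connected, as $\Gamma$ is admissible.

Let $\tau \subseteq \tau'$ be elements of $Q_{v}$. If $s(\tau') = \{(v,w)\}$, then $s(\tau) \subseteq s(\tau')$ is the same singleton. Conversely, if $s(\tau) = \{(v,w)\}$, then $s(\tau')$ is the class of $(v,w)$. As this class is live we have $w \notin \tau'$, and as also $v \notin \tau'$, it is a singleton.

Thus, $s(\tau) = \{(v,w)\}$ for all $\tau \in Q_{v}$. This is impossible for $\tau = \{w\}$, where the class of $(v,w)$ is dead.
\end{proof}

\begin{theorem}
\label{thm:different}
The following are equivalent:
\begin{enumerate}
\item $\X_{\kappa} \simeq \X_{\kappa'}$,
\item $\I_{\kappa} \simeq \I_{\kappa'}$,
\item $\kappa' \simeq \kappa \circ \alpha$ for an automorphism $\alpha$ of $\Gamma$.
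\end{enumerate}
\end{theorem}

\begin{proof}
Conditions (1) and (2) are equivalent by Propositions \ref{prop:presheaf} and \ref{prop:representables} and Observation \ref{obs:retracts}. An automorphism $\alpha$ of $\Gamma$ acts compatibly on $Q$, $\widehat{Q}$ and $E$, and it commutes with $\rho$. Hence $W_{\kappa \circ \alpha} \simeq W_{\kappa} \circ \alpha$, and (3) implies (1).

Suppose that we are given an equivalence $\I_{\kappa'} \simeq \I_{\kappa}$. It preserves $o$, which is the only object that admits a morphism to every object. It therefore restricts to an automorphism $\alpha$ of the poset $Q$. The vertices of $\Gamma$ are the minimal elements of $Q$, a clique is determined by the minimal elements below it, and two vertices are adjacent exactly when they have an upper bound. Thus, $\alpha$ comes from an automorphism of $\Gamma$.

Mapping out of $o$ gives an equivalence $W_{\kappa'} \simeq W_{\kappa} \circ \alpha$ of functors on $Q$. Since $T$ is not contractible, the live sheets are exactly the non-contractible components. By Lemma \ref{lem:main}, the equivalence therefore preserves the main sheets. Restricting to them, we obtain $\kappa' \simeq \kappa \circ \alpha$.
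\end{proof}

Together with Lemma \ref{lem:graphs} and Theorem \ref{thm:same}, this proves Theorem \ref{thm:general}.

\subsection{Exotic realizations}
\label{sub:examples}

It remains to choose $K$, $T$ and $\kappa$. We write $\X_{0}$ and $\I_{0}$ for the $\infty$-categories associated to the constant map. By Theorem \ref{thm:different}, we have $\X_{\kappa} \simeq \X_{0}$ only if $\kappa$ is null-homotopic.

\begin{proof}[Proof of Theorem \ref{thm:finite}]
Let $\Gamma$ be the graph of Example \ref{ex:cross} with $n = k+2$, so that $K \simeq S^{k+2}$. Apply Proposition \ref{prop:aut} to the $2$-connected space $B = K(\mathbb{Z}, k+2)$. The resulting acyclic space $T$ is $(k+1)$-truncated, by the long exact sequence of the fibration $T \to \B\pi \to B$. Let $\kappa$ be the composite
\[
S^{k+2} \to K(\mathbb{Z}, k+2) \to \B\Aut(T),
\]
where the first map is a generator. By Observation \ref{obs:I}, $\I_{\kappa}$ and $\I_{0}$ are $(k+2,1)$-categories with $3^{k+3}$ objects.

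The map $\kappa$ becomes null in $\tau_{\leq k+1}\B\Aut(T)$, so that $h_{k}\X_{\kappa} \simeq h_{k}\X_{0}$ by Theorem \ref{thm:same}. An equivalence $h_{k+2}\X_{\kappa} \simeq h_{k+2}\X_{0}$ would restrict to an equivalence
\[
\I_{\kappa} \simeq h_{k+2}\I_{\kappa} \simeq h_{k+2}\I_{0} \simeq \I_{0}
\]
by Proposition \ref{prop:representables} and Observation \ref{obs:retracts}. Then $\kappa$ would be null-homotopic by Theorem \ref{thm:different}, contradicting Corollary \ref{cor:essential}.
\end{proof}

To treat all $k$ at once, we use the following classical example.

\begin{theorem}[Gray \cite{gray}]
\label{thm:gray}
There is a map $\mathbb{CP}^{\infty} \to S^{3}$ which is not null-homotopic, but whose restriction to every skeleton is null-homotopic.
\end{theorem}

\begin{proof}[Proof of Theorem \ref{thm:phantom}]
Use Lemma \ref{lem:graphs} to choose $\Gamma$ with $K \simeq \mathbb{CP}^{\infty}$, and apply Proposition \ref{prop:aut} to $B = S^{3}$. Let $\kappa$ be the composite
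\[
\mathbb{CP}^{\infty} \to S^{3} \to \B\Aut(T),
\]
where the first map is that of Theorem \ref{thm:gray}. By Corollary \ref{cor:essential}, $\kappa$ is not null-homotopic, and so $\I_{\kappa} \not\simeq \I_{0}$.

A map into a $j$-truncated space is null-homotopic as soon as its restriction to the $(j+1)$-skeleton is. Hence $\kappa$ becomes null in $\tau_{\leq j}\B\Aut(T)$ for every $j$. By Theorem \ref{thm:same}, we have $h_{k}\X_{\kappa} \simeq h_{k}\X_{0}$ for every $k$. By Corollary \ref{cor:squares}, there is an equivalence of ordinary homotopy categories which preserves homotopy pullbacks and pushouts.

This gives a family with two members. In general, let $\Lambda$ be a set of cardinality $\aleph_{\lambda}$. For each ordinal $i < \lambda$, choose a subset $\Lambda_{i} \subseteq \Lambda$ of cardinality $\aleph_{i}$ and put
\[
\X_{i}' := \prod_{\Lambda_{i}} \X_{\kappa} \times \prod_{\Lambda \setminus \Lambda_{i}} \X_{0} \simeq \Pre\Big( \coprod_{\Lambda_{i}} \I_{\kappa} \sqcup \coprod_{\Lambda \setminus \Lambda_{i}} \I_{0} \Big).
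\]
Since $h_{k}$ commutes with products, the homotopy $k$-categories of the $\X_{i}'$ are all equivalent. Homotopy pullbacks and pushouts are detected factorwise, so the claim about them holds as well.

By Proposition \ref{prop:representables} and Observation \ref{obs:retracts}, the $\infty$-topos $\X_{i}'$ determines its indexing $\infty$-category. The latter has exactly $\aleph_{i}$ connected components which are equivalent to $\I_{\kappa}$. Thus, the $\X_{i}'$ are pairwise inequivalent.
\end{proof}

\begin{cor}
\label{cor:auto}
There is a presheaf $\infty$-topos $\X$ such that, for every $k \geq 1$, some self-equivalence of $h_{k}\X$ is not induced by any self-equivalence of $\X$. This remains true if the two are only required to agree on equivalence classes of objects.
\end{cor}

\begin{proof}
Let $\kappa$ be as in the previous proof and put $\X := \X_{\kappa} \times \X_{0}$. As $h_{k}\X_{\kappa} \simeq h_{k}\X_{0}$, there is a self-equivalence of $h_{k}\X$ which exchanges the two factors. It sends the object $(\pt, \emptyset)$ to $(\emptyset, \pt)$. A self-equivalence of $\X$ with this property would identify the two slices, which are $\X_{\kappa}$ and $\X_{0}$.
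\end{proof}

\begin{rem}[The range in Theorem \ref{thm:finite}]
Let $n \geq 2$ and let $\I$ and $\I'$ be $(n,1)$-categories. If $h_{n}\Pre(\I) \simeq h_{n}\Pre(\I')$, then by Proposition \ref{prop:representables} their idempotent completions are equivalent, and so $\Pre(\I) \simeq \Pre(\I')$. By Theorem \ref{thm:finite}, this is false for $n \geq 3$ if $h_{n}$ is replaced by $h_{n-2}$. We leave open the one remaining case, that of $h_{n-1}$.
\end{rem}

\begin{rem}[The role of perfect groups]
The proof depends on Lemma \ref{lem:collapse}, and so on the presence of non-trivial perfect fundamental groups in the mapping spaces of $\I_{\kappa}$. We do not know whether there are similar examples in which all components of these mapping spaces are nilpotent.
\end{rem}

\begin{thebibliography}{BDG04}

\bibitem[BP26a]{bp1}
W.~Balderrama and P.~Pstr\k{a}gowski, \emph{Unstable synthetic deformations I: Malcev theories}, arXiv:2601.08802.

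\bibitem[BP26b]{bp2}
W.~Balderrama and P.~Pstr\k{a}gowski, \emph{Unstable synthetic deformations II: Infinitesimal extensions}, arXiv:2601.08812.

\bibitem[BDG04]{bdg}
D.~Blanc, W.~G.~Dwyer and P.~G.~Goerss, \emph{The realization space of a $\Pi$-algebra: a moduli problem in algebraic topology}, Topology \textbf{43} (2004).

\bibitem[Cis08]{cisinski}
D.-C.~Cisinski, \emph{Propri\'{e}t\'{e}s universelles et extensions de Kan d\'{e}riv\'{e}es}, Theory Appl. Categ. \textbf{20} (2008).

\bibitem[DS09]{ds}
D.~Dugger and B.~Shipley, \emph{A curious example of triangulated-equivalent model categories which are not Quillen equivalent}, Algebr. Geom. Topol. \textbf{9} (2009).

\bibitem[DKS89]{dks}
W.~G.~Dwyer, D.~M.~Kan and J.~H.~Smith, \emph{Homotopy commutative diagrams and their realizations}, J. Pure Appl. Algebra \textbf{57} (1989).

\bibitem[Fra96]{franke}
J.~Franke, \emph{Uniqueness theorems for certain triangulated categories possessing an Adams spectral sequence}, preprint (1996).

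\bibitem[Gra66]{gray}
B.~Gray, \emph{Spaces of the same $n$-type, for all $n$}, Topology \textbf{5} (1966).

\bibitem[Gro83]{grothendieck}
A.~Grothendieck, \emph{Pursuing Stacks}, manuscript (1983).

\bibitem[HH79]{hh}
J.-C.~Hausmann and D.~Husemoller, \emph{Acyclic maps}, Enseign. Math. \textbf{25} (1979).

\bibitem[KT76]{kt}
D.~M.~Kan and W.~P.~Thurston, \emph{Every connected space has the homology of a $K(\pi,1)$}, Topology \textbf{15} (1976).

\bibitem[Lur09]{htt}
J.~Lurie, \emph{Higher Topos Theory}, Ann. of Math. Stud. 170, Princeton University Press, 2009.

\bibitem[PP21]{pp}
I.~Patchkoria and P.~Pstr\k{a}gowski, \emph{Adams spectral sequences and Franke's algebraicity conjecture}, arXiv preprint (2021).

\bibitem[Pst17]{pst17}
P.~Pstr\k{a}gowski, \emph{Moduli of spaces with prescribed homotopy groups}, arXiv preprint (2017).

\bibitem[Pst21]{pst21}
P.~Pstr\k{a}gowski, \emph{Chromatic homotopy theory is algebraic when $p > n^{2}+n+1$}, Adv. Math. \textbf{391} (2021).

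\bibitem[Qui73]{quillen}
D.~Quillen, \emph{Higher algebraic $K$-theory I}, Lecture Notes in Math. 341, Springer, 1973.

\bibitem[Rap19]{raptis}
G.~Raptis, \emph{Some characterizations of acyclic maps}, J. Homotopy Relat. Struct. \textbf{14} (2019).

\bibitem[Ren09]{renaudin}
O.~Renaudin, \emph{Plongement de certaines th\'{e}ories homotopiques de Quillen dans les d\'{e}rivateurs}, J. Pure Appl. Algebra \textbf{213} (2009).

\bibitem[Sch02]{schlichting}
M.~Schlichting, \emph{A note on $K$-theory and triangulated categories}, Invent. Math. \textbf{150} (2002).

\bibitem[Sch07]{schwede}
S.~Schwede, \emph{The stable homotopy category is rigid}, Ann. of Math. \textbf{166} (2007).

\bibitem[TV02]{tv}
B.~To\"{e}n and G.~Vezzosi, \emph{Segal topoi and stacks over Segal categories}, arXiv preprint (2002).

\end{thebibliography}

\end{document}
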